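# A short proof of the Morris–Antolín–Rivas indicability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antolín and Rivas, generalizing a theorem of Morris, proved that a finitely generated group acting on the line by order-preserving homeomorphisms surjects onto $\mathbb Z$ if some point stabilizer is proper and co-amenable. We give an elementary proof in less than a page. The homomorphism is the mean increment of an explicit step function on the orbit. The same function gives an explicit isoperimetric inequality for order-preserving actions of groups with finite abelianization.

## 1. Introduction

A subgroup $H\le G$ is *co-amenable* if, whenever $G$ acts by homeomorphisms on a compact space and $H$ preserves a probability measure, $G$ also preserves a probability measure.

**Theorem** (Antolín–Rivas [1, Theorem 1.2]). *Let $G$ be a finitely generated group acting on $\mathbb R$ by order-preserving homeomorphisms. Suppose that the stabilizer of some point $p$ is a proper co-amenable subgroup. Then $G$ surjects onto $\mathbb Z$.*

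### Previous proofs

The case of amenable $G$ is due to Morris [8]. I know of the following proofs of that case or of the full theorem.

- **Morris** [8] (see also [6, §4.1]) takes an invariant measure on the compact space of left orders and uses Poincaré recurrence to find a recurrent order. He concludes with Conrad's theorem, or alternatively with an analysis of convex subgroups and Hölder's theorem.
- **Deroin** [4] conjugates the action to a bi-Lipschitz action with controlled displacement and embeds it in a compact space with a flow. He disintegrates an invariant measure along the flow lines and analyses the resulting Radon measures.
- **Brum, Matte Bon, Rivas and Triestino** [3, Remark 3.11] develop Deroin's idea on the space of harmonic actions; see also [2, Theorem 2.8]. The construction of that space rests on the random walk theory of [5].
- **Antolín and Rivas** [1] prove the full theorem. They construct a compact space of relative orders, apply Poincaré recurrence, develop the structure of actions without crossings, and finish with Hölder's theorem.

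### What is new

The contribution of this note is a direct proof of the full theorem. It needs no space of orders or actions, no recurrence, no disintegration of measures, and neither Conrad's nor Hölder's theorem. Once co-amenability is expressed by an invariant mean, the only result quoted is that a nonzero finitely generated subgroup of $\mathbb R$ is isomorphic to $\mathbb Z^r$ for some $r\ge1$.

Two ingredients are old. The sequence of marker points in Step 1 appears in Deroin's paper [4], and averaging a bounded cocycle is the classical way to construct a translation number. The new ingredient is Step 2: *count only the markers that a chosen generator moves to the right*. That generator can never decrease this count, so nothing cancels when we average.

Section 2 contains the whole proof. Sections 3 and 4 are complements and are not needed for it.

## 2. Proof of the theorem

Let $X=Gp$ be the orbit of $p$, with the induced order. All intervals are taken in $X$. Since the stabilizer of $p$ is proper, no point of $X$ is fixed by all of $G$. Fix a finite generating set $S=S^{-1}$ of $G$.

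**Step 1: place markers.** Define a strictly increasing map $T\colon X\to X$ by
$$Tx=\max_{t\in S}tx.$$
It is a bijection with inverse $Ux=\min_{t\in S}tx$. Indeed, $x\le t^{-1}Tx$ for all $t\in S$, with equality for some $t$, so $UTx=x$. Symmetrically, $TUx=x$. Also $Tx>x$, because some generator moves $x$, and either it or its inverse moves $x$ to the right.

Call the points $p_n=T^np$, for $n\in\mathbb Z$, *markers*. Since $T^{-1}x\le tx\le Tx$ for all $t\in S$, a word of length $k$ sends $p$ into $[p_{-k},p_k]$. So every $x\in X$ lies in a unique interval $[p_{n-1},p_n)$, and then $Tx\in[p_n,p_{n+1})$. Hence
$$\text{every interval }(x,Tx]\text{ contains exactly one marker.}\tag{1}$$

**Step 2: count some of them.** Fix $s\in S$ and put $A_s=\{x\in X: sx=Tx\}$. Call a marker $q$ *red* if $sq>q$. Let $f_s\colon X\to\mathbb Z$ be the nondecreasing step function with $f_s(p)=0$ and
$$f_s(y)-f_s(x)=\#\{\text{red markers in }(x,y]\}\qquad(x\le y).$$
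From (1) and $T^{-1}x\le tx\le Tx$ we get
$$|f_s\circ t-f_s|\le1\qquad\text{for all }t\in S.\tag{2}$$
We claim that also
$$f_s\circ s-f_s\ge\mathbf 1_{A_s}.\tag{3}$$
If $q$ is red and $q\le x$, then $q<sq\le sx$. So no red marker lies in $(sx,x]$, and $f_s(sx)\ge f_s(x)$ for every $x$. If moreover $x\in A_s$, then $(x,sx]$ contains a marker $q$ by (1), and $q$ is red because $sq>sx\ge q$. This proves (3).

**Step 3: average.** Co-amenability provides an *invariant mean* on $X$. This is a positive linear functional $m$ on the bounded functions $X\to\mathbb R$ such that $m(\mathbf 1)=1$ and $m(\varphi\circ g)=m(\varphi)$ for all $g\in G$. We recall the standard reason (cf. [7]). The group $G$ acts on the Stone–Čech compactification of the discrete set $X$, and the stabilizer of $p$ preserves the Dirac mass at $p$. So $G$ preserves a probability measure, and we let $m(\varphi)$ be the integral of the continuous extension of $\varphi$.

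The finitely many sets $A_s$ cover $X$, so we can choose $s$ with $m(\mathbf 1_{A_s})>0$. Write $f=f_s$. For $g,h\in G$ we have
$$f\circ(gh)-f=(f\circ g-f)\circ h+(f\circ h-f).$$
By this identity and (2), the function $f\circ g-f$ is bounded for every $g\in G$. By the same identity and the invariance of $m$, the formula
$$\tau(g)=m(f\circ g-f)$$
defines a homomorphism $\tau\colon G\to\mathbb R$. By (3), $\tau(s)\ge m(\mathbf 1_{A_s})>0$. Thus $\tau(G)$ is a nonzero finitely generated subgroup of $\mathbb R$, and it surjects onto $\mathbb Z$. $\qquad\blacksquare$

## 3. Remarks

**Ordered sets.** The proof uses only the total order on $X$, so it applies unchanged to an orbit in any totally ordered $G$-set. Taking $X=G$ gives Morris's theorem that amenable left-orderable groups are locally indicable. Taking $X=G/C$ gives the statement for relatively convex subgroups in [1, Theorem 3.1]. Neither case requires constructing an action on the line.

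**Why markers must be discarded.** Counting all markers also gives a homomorphism, but it can be zero. For example, let
$$a(x)=\begin{cases}x-1,&x\le-1,\\ 2x,&|x|\le 1,\\ x+1,&x\ge1,\end{cases}$$
and let $b$ be a homeomorphism supported in $[-1,1]$ that moves $0$. Take $G=\langle a,b\rangle$, $S=\{a^{\pm1},b^{\pm1}\}$ and $p=0$.

The orbit contains points $u>2$ and $v<-2$. Any weak-$*$ cluster point of the uniform measures on $\{u+i,\ v-i:0\le i<n\}$, as $n\to\infty$, is an invariant mean with mass $\frac12$ at each end of the line. Counting all markers gives $\tau(a)=\frac12-\frac12=0$ and $\tau(b)=0$. Counting only the red markers for $s=a$, which are the positive ones, gives $\tau(a)=\frac12$.

## 4. A quantitative version

Replacing the mean by a finite sum makes the argument effective.

Let $G$ be generated by a finite set $S=S^{-1}$, and suppose that $G$ does not surject onto $\mathbb Z$. Its abelianization is then finite, so each $s\in S$ has a positive power that is a product of commutators. That power is therefore represented by a *balanced* word in $S$, meaning one whose letters can be matched into pairs $t,t^{-1}$. Choose such a word for each $s$, and let $L\ge1$ bound their lengths.

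**Proposition.** *Suppose that this group $G$ acts on a totally ordered set $Y$ by order-preserving bijections, with no global fixed point. Then every finite set $E\subseteq Y$ satisfies*
$$\max_{t\in S}|tE\mathbin{\triangle}E|\ \ge\ \frac{2}{|S|\,L^2}\,|E|.$$

The constant does not depend on the action. I am not aware of an earlier explicit bound of this kind.

*Proof.* Apply Steps 1 and 2 to each orbit separately. This gives sets $A_s$ covering $Y$ and functions $f_s\colon Y\to\mathbb Z$ satisfying (2) and (3). Choose $s$ with $|E\cap A_s|\ge|E|/|S|$, write $f=f_s$, and put
$$\delta=\max_{t\in S}|tE\mathbin{\triangle}E|,\qquad \sigma(g)=\sum_{x\in E}\bigl(f(gx)-f(x)\bigr).$$

Let $g$ be a product of $n$ generators, so that $|gE\mathbin{\triangle}E|\le n\delta$. For $t\in S$, the numbers $\sigma(tg)-\sigma(g)$ and $\sigma(t)$ are the sums of $f\circ t-f$ over $gE$ and over $E$, respectively. By (2),
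$$|\sigma(tg)-\sigma(g)-\sigma(t)|\le n\delta.\tag{4}$$
Taking $g=t^{-1}$ gives $|\sigma(t)+\sigma(t^{-1})|\le\delta$.

Let $s^k=t_\ell\cdots t_1$ be the chosen balanced word, with $k\ge1$ and $\ell\le L$. Applying (4) repeatedly and then pairing the letters gives
$$\sigma(s^k)\le\sum_{i=1}^{\ell}\sigma(t_i)+\frac{\ell(\ell-1)}2\,\delta\le\frac{\ell}{2}\,\delta+\frac{\ell(\ell-1)}2\,\delta\le\frac{L^2}{2}\,\delta.$$
On the other hand, (3) gives $f\circ s^k\ge f\circ s\ge f+\mathbf 1_{A_s}$. Hence $\sigma(s^k)\ge|E\cap A_s|\ge|E|/|S|$, and the two estimates together prove the proposition. $\qquad\blacksquare$
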